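\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GSD}{\texttt{GSD}}
\newcommand{\GSC}{\texttt{GSC}}
\newcommand{\UD}{\texttt{UD}}

\title{The Exact Query Complexity of Gross Substitutes Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

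\begin{abstract}
A utility-maximizing bundle for a gross substitutes valuation over $n$ items can be found greedily using $O(n^2)$ value queries. To our knowledge, neither a subquadratic algorithm nor a superlinear lower bound was known. We close this gap for deterministic and zero-error randomized algorithms: for every $n\ge4$, exactly $\lfloor (n+2)^2/4\rfloor$ value queries are necessary and sufficient. The lower bound holds even for verifying a given bundle, and for integer valuations of polynomial bit length. Its proof is algebraic. We represent bundles by minors of a generic matrix, show that too few queries leave some minor transcendental over the queried ones, and use a pole of this minor to build a valuation that fools the algorithm. The same method shows that maximization subject to a cardinality constraint $k$ takes exactly $k(n-k)+1$ queries, and that demand for the larger class of ultra valuations takes exactly $n(n+1)/2$. It also gives quadratic lower bounds for rational linear queries and for welfare maximization with two bidders. The complexity for bounded-error algorithms remains open.
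\end{abstract}

\section{Introduction}

A basic question about a buyer in a market with indivisible items is which bundle she wants at given prices. This question is called a \emph{demand query}. It is the elementary step of ascending auctions~\cite{KC82}, it is the separation oracle used in welfare maximization~\cite{NS06}, and it describes the best response of an agent to a contract~\cite{DEFK21}. An algorithm often has access only to a weaker primitive, the \emph{value query}, which returns the value of one bundle. For general valuations, simulating a demand query takes exponentially many value queries.

The main exception is the class of \emph{gross substitutes} valuations of Kelso and Crawford~\cite{KC82}. It contains the additive, unit-demand, assignment and weighted matroid rank valuations, and it guarantees the existence of Walrasian equilibria~\cite{KC82,GS99}. The same class is studied in combinatorial optimization under the name $\mathrm{M}^\natural$-concave set functions~\cite{MS99,FY03}.

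The work of Dress and Wenzel~\cite{DW90} and of Dress and Terhalle~\cite{DT95} implies that a greedy algorithm answers a demand query for such a valuation using at most $n(n+1)/2$ value queries, where $n$ is the number of items. Three decades later, $O(n^2)$ is still the standard bound~\cite{PL17,PLW}. The only lower bounds that we know of are at most linear, and hold already for additive valuations (see~\cite{BDK22} for such bounds under a cardinality constraint).

We determine the answer exactly for algorithms that never err. For every $n\ge4$, a demand query costs
\[
  \left\lfloor \frac{(n+2)^2}{4}\right\rfloor
\]
value queries. This is the number of bundles obtained from a bundle of size $\lfloor n/2\rfloor$ by removing at most one item and adding at most one item. In other words, in the worst case, finding an optimal bundle costs exactly as much as the local optimality test. The upper bound comes from a simple algorithm that uses about half as many queries as the greedy one. The lower bound is our main contribution. We exhibit a single symmetric valuation on which no smaller collection of values proves that any bundle is optimal.

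Our method also shows that two classical algorithms cannot be improved by even one query. Maximizing a gross substitutes valuation over the bundles of size at most $k$ requires $k(n-k)+1$ queries. Computing demand for an \emph{ultra} valuation~\cite{Leh17}, a generalization of gross substitutes that allows some complementarities, requires $n(n+1)/2$ queries. Moreover, a quadratic lower bound holds when a query may return any rational linear combination of values, such as a Shapley value or an exact value of the multilinear extension at a rational point.

Finally, we prove that welfare maximization with $m\ge2$ gross substitutes bidders requires $\Omega(mn+n^2)$ value queries. The best upper bound that we know of is $mn+\tilde O(n^3)$, due to Paes Leme and Wong~\cite{PLW}.

All our lower bounds concern deterministic and zero-error randomized algorithms. We do not prove them for algorithms that may err with constant probability.

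\subsection{Comparison with Earlier Lower Bound Arguments}

If a function may take the value $-\infty$, as is common for valuated matroids, then a quadratic lower bound is easy. One fixes a feasible set $A$ and hides a second, better feasible set among the single swaps of $A$. This construction is not available for valuations, which are finite on every bundle. The gross substitutes condition ties the value of each bundle to the values of many others. Thus, raising one value can force changes on distant bundles, and a query to one of those may test many swaps at once.

Graur, Pollner, Ramaswamy and Weinberg~\cite{GPRW20} proved lower bounds for submodular minimization by a linear dimension argument: in a linear family of functions of dimension $D$, fewer than $D$ queries leave some perturbation undetected. Our proof follows this outline. However, the gross substitutes valuations do not form a convex set, so we replace linear dimension with transcendence degree.

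The algebraic ingredients are classical. Dress and Wenzel~\cite{DW90} obtained valuated matroids from the minors of matrices over valued fields. The link between flag minors and $\mathrm{M}^\natural$-concave functions, including the use of a concave function of the cardinality to enforce submodularity, appears in the work of Al Ahmadieh, Rinc\'on, Vinzant and Yu~\cite{ARVY24}. The first part of Lemma~\ref{lem:pole} is an elementary form of the principle that tropicalization preserves dimension~\cite{BG84}. What is new is the use of these tools as an adversary, together with a correction step that makes the resulting bound exact.

\subsection{Additional Related Work}

Paes Leme~\cite{PL17} surveys the algorithmic theory of gross substitutes. Kupfer, Qian, Balkanski and Singer~\cite{KQBS20} study the number of adaptive rounds needed to maximize such valuations approximately under a cardinality constraint. Our bounds concern the total number of queries needed for exact maximization. Ultra valuations were introduced by Lehmann~\cite{Leh17}, who showed that they coincide with the well-layered maps of~\cite{DT95}. Feldman and Yashin~\cite{FY25} recently used them in contract design.

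\paragraph{Paper Organization.}
Section~\ref{sec:prelim} collects definitions and the known results that we need. The upper bounds are proved in Section~\ref{sec:upper}, and the matching lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:welfare} treats welfare maximization.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Set Functions.}
The set of items is $[n]=\{1,\dots,n\}$. We write $S+i$ and $S-i$ for $S\cup\{i\}$ and $S\setminus\{i\}$. A \emph{valuation} is a monotone function $v\colon2^{[n]}\to\bR$ with $v(\varnothing)=0$. We use three conditions on a set function $f$. The \emph{exchange condition} requires, for all sets $S,T$ and every $i\in S\setminus T$,
\begin{equation}\label{eq:exchange}
 f(S)+f(T)\le\max\Big\{f(S-i)+f(T+i),\ \max_{j\in T\setminus S}\big[f(S-i+j)+f(T+i-j)\big]\Big\}.
\end{equation}
\emph{Submodularity} requires, for every $S$ and distinct $i,j\notin S$,
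\begin{equation}\label{eq:sub}
 f(S)+f(S+i+j)\le f(S+i)+f(S+j).
\end{equation}
The \emph{triple condition} requires, for every $S$ and distinct $i,j,l\notin S$,
\begin{equation}\label{eq:triple}
 f(S+i+j)+f(S+l)\le\max\{f(S+i+l)+f(S+j),\ f(S+j+l)+f(S+i)\}.
\end{equation}

\paragraph{Gross Substitutes and Ultra Valuations.}
Informally, a valuation is gross substitutes if raising the prices of some items never reduces the demand for the others. We use only the following characterization.

\begin{fact}[\cite{FY03} and {\cite[Theorem~10]{RGP02}}]\label{fact:gs}
A valuation is gross substitutes if and only if it obeys~\eqref{eq:exchange}, and if and only if it obeys both~\eqref{eq:sub} and~\eqref{eq:triple}.
\end{fact}

Adding a constant or an additive function to $f$ affects none of the three conditions, and every real-valued set function can be made a valuation in this way. Hence, \eqref{eq:exchange} is equivalent to the conjunction of~\eqref{eq:sub} and~\eqref{eq:triple} for all real-valued set functions, and we call any such function gross substitutes when it obeys them. The triple condition is also preserved by positive scaling, and by adding any function of $|S|$.

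A real-valued set function is \emph{ultra} if it obeys~\eqref{eq:triple}.

\begin{fact}[\cite{Leh17}; see also \cite{DT95}]\label{fact:ultra}
Let $f$ be an ultra function.
\begin{enumerate}
\item If $|S|\le|T|$ and $i\in S\setminus T$, then $f(S)+f(T)\le f(S-i+j)+f(T+i-j)$ for some $j\in T\setminus S$.
\item If $S$ maximizes $f$ among the sets of size $k<n$, then some set $S+i$ maximizes $f$ among the sets of size $k+1$.
\end{enumerate}
\end{fact}

\paragraph{Problems and Algorithms.}
In \texttt{Gross Substitutes Demand} (\GSD), we are given prices $\pi_1,\dots,\pi_n$ and a value oracle for a gross substitutes valuation $v$. The goal is to output a set maximizing the utility $v(S)-\sum_{i\in S}\pi_i$. \texttt{Ultra Demand} (\UD) is the same problem for an ultra valuation. In the cardinality constrained problem \GSC, we are given an integer $1\le k\le n-1$, and the goal is to maximize a gross substitutes valuation over the sets of size at most $k$.

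A \emph{zero-error} algorithm may toss coins, but it never outputs a wrong answer on a valid input. This includes all correct deterministic algorithms. Our lower bounds place no restriction on the computation done between queries.

\paragraph{Degree Functions.}
A \emph{degree function} on a field $K$ is a map $\deg\colon K\to\bZ\cup\{-\infty\}$ such that $\deg x=-\infty$ exactly when $x=0$, and
\[
 \deg(xy)=\deg x+\deg y,\qquad \deg(x+y)\le\max\{\deg x,\deg y\}.
\]
This is the negative of what algebraists call a discrete valuation; we reserve that word for its economic meaning. The definition implies that $\deg(\pm1)=0$. It also implies that, in a vanishing sum of nonzero terms, the largest degree is attained by at least two terms. For the usual degree of a polynomial we always say \emph{total degree}. We need two standard facts.

\begin{fact}[Existence of a pole; {\cite[Chapter~1]{Sti09}}]\label{fact:pole}
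Let $t$ be transcendental over a field $F$, and let $K$ be a finite extension of $F(t)$. Then $K$ has a degree function that vanishes on $F\setminus\{0\}$ and obeys $1\le\deg t\le[K:F(t)]$.
\end{fact}

\begin{fact}[Primitive element theorem; {\cite[Chapter~V]{Lan02}}]\label{fact:primitive}
Let $K=F(x_1,\dots,x_d)$ be a finite extension of a field $F$ of characteristic zero. Then $K=F(w)$ for some rational linear combination $w$ of $x_1,\dots,x_d$.
\end{fact}

\section{Algorithms}\label{sec:upper}

This section proves the following theorem. The algorithm for {\GSD} is analyzed in Section~\ref{ssc:alg}. The other two bounds are classical, and we recall their short proofs in Section~\ref{ssc:classical}.

\begin{theorem}\label{thm:upper}
There are deterministic algorithms that solve {\GSD}, {\GSC} and {\UD} using at most $\lfloor(n+2)^2/4\rfloor$, $k(n-k)+1$ and $n(n+1)/2$ value queries, respectively.
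\end{theorem}

\subsection{Computing Demand from the Middle}\label{ssc:alg}

Let $f$ be the utility function of a {\GSD} instance, and write $n=2k+r$ with $r\in\{0,1\}$. Name the items $a_1,b_1,\dots,a_k,b_k$, and call the remaining item $a_0$ if $r=1$. Let $I=\{b_1,\dots,b_k\}$.

Algorithm~\ref{alg:demand} starts from the bundle $I$, with the status of every item fixed, and then releases the items one at a time. It maintains a best set in
\[
 \cF(P)=\{T\subseteq[n]: T\setminus P=I\setminus P\},
\]
where $P$ is the set of released items. Releasing an item outside $I$ is cheap when few items of $P$ are in the current solution, and releasing an item of $I$ is cheap when many are. The algorithm alternates between the two kinds.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Alternating Release}}\label{alg:demand}
Let $S\gets I$ and $P\gets\varnothing$, and query $f(I)$.\;
\For{every item $e$, in the order $a_0$ (if it exists), $a_1,b_1,\dots,a_k,b_k$}{
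 \lIf{$e\notin I$}{query $f(S+e)$, and $f(S+e-j)$ for all $j\in S\cap P$.}
 \lElse{query $f(S-e)$, and $f(S-e+j)$ for all $j\in P\setminus S$.}
 Replace $S$ by a best set among $S$ and the sets just queried.\;
 Update $P\gets P+e$.\;
}
\Return{$S$}.
\end{algorithm}

We first count the queries.

\begin{observation}\label{obs:count}
Algorithm~\ref{alg:demand} makes at most $(k+1)(n-k+1)=\lfloor(n+2)^2/4\rfloor$ queries.
\end{observation}
\begin{proof}
Fix $1\le i\le k$. Just before $a_i$ is released, $P$ has size $q=2i-2+r$. Let $x=|S\cap P|$ at this time. Releasing $a_i$ costs $x+1$ queries and does not decrease $|S\cap P|$. Afterwards $|P\setminus S|\le q+1-x$, so releasing $b_i$ costs at most $q+2-x$ queries. Thus, the pair costs at most $q+3=2i+1+r$. The initial query and the release of $a_0$ cost $1+r$. The total is at most
\[
 1+r+\sum_{i=1}^k(2i+1+r)=(k+1)(k+1+r).\qedhere
\]
\end{proof}

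Correctness follows from a standard use of the exchange condition.

\begin{lemma}\label{lem:invariant}
Initially and after every iteration, $S$ maximizes $f$ over $\cF(P)$. In particular, the output maximizes $f$ over all sets.
\end{lemma}
\begin{proof}
Initially $\cF(P)=\{I\}$. Assume that the claim holds before $e$ is released, and let $T$ maximize $f$ over $\cF(P+e)$. If $T\in\cF(P)$, then $S$ is still optimal. Otherwise, $e$ belongs to exactly one of $S$ and $T$. Applying~\eqref{eq:exchange} to the item $e$ gives sets $S'$ and $T'$ with
\[
 f(S)+f(T)\le f(S')+f(T').
\]
These sets arise from $S$ and $T$, respectively, by moving $e$ from one to the other, and moving at most one item $j$ in the opposite direction. Since $S$ and $T$ agree outside $P+e$, such an item $j$ lies in $P$. Therefore, $S'$ is queried in this iteration and $T'\in\cF(P)$. The latter gives $f(T')\le f(S)$, and hence $f(S')\ge f(T)$. As all the sets queried in the iteration lie in $\cF(P+e)$, the claim follows.
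\end{proof}

\subsection{Cardinality Constraint and Ultra Valuations}\label{ssc:classical}

For {\GSC} we use a version of the algorithm of~\cite{DW90}. By monotonicity, it suffices to consider sets of size exactly $k$. Start with $S=P=[k]$, and maintain a best $k$-subset $S$ of $P$ while adding the other items to $P$ one by one. Suppose that $e$ is added, and that a best $k$-subset $T$ of $P+e$ contains $e$. By Fact~\ref{fact:ultra}, some $j\in S\setminus T$ obeys $v(T)+v(S)\le v(T-e+j)+v(S+e-j)$. Since $T-e+j\subseteq P$, this implies $v(S+e-j)\ge v(T)$. Thus, each added item costs $k$ queries, for a total of $k(n-k)+1$.

For {\UD}, the second part of Fact~\ref{fact:ultra} shows that the greedy algorithm finds a best set of every size using $n+(n-1)+\dots+1$ queries. The best of these sets, including the empty one, is optimal. This proves Theorem~\ref{thm:upper}.

\section{Information-Theoretic Lower Bounds}\label{sec:lower}

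In this section we show that all three bounds of Theorem~\ref{thm:upper} are tight. Our main result concerns {\GSD}.

\begin{theorem}\label{thm:demand}
For every $n\ge4$, there is an instance of {\GSD} on which every terminating run of every zero-error algorithm makes at least $\lfloor(n+2)^2/4\rfloor$ value queries. This holds even if the algorithm has to be correct only when all values and prices are integers of $O(n^2\log n)$ bits.
\end{theorem}

The hard instance does not depend on the algorithm. Thus, the bound applies even to an algorithm that receives this instance and an optimal bundle as untrusted advice. The other two problems behave in the same way.

\begin{theorem}\label{thm:others}
For all $1\le k\le n-1$, every zero-error algorithm for {\GSC} must make $k(n-k)+1$ value queries. For all $n\ge1$, every zero-error algorithm for {\UD} must make $n(n+1)/2$ value queries. Each bound holds for every terminating run on one fixed instance, and under the same restriction to integers of $O(n^2\log n)$ bits.
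\end{theorem}

A \emph{linear query} specifies rational coefficients $(c_S)_{S\subseteq[n]}$ and returns $\sum_S c_Sv(S)$. Such a query can involve all $2^n$ bundles. Nevertheless, these queries save at most a lower order term.

\begin{theorem}\label{thm:linear}
For every $n\ge2$, every zero-error algorithm for {\GSD} that uses linear queries must make at least $\lfloor n^2/4\rfloor$ of them.
\end{theorem}

Table~\ref{tbl:summary} summarizes the bounds. In Section~\ref{ssc:minors} we associate a polynomial with every bundle, and in Section~\ref{ssc:pole} we use these polynomials to construct perturbations that the algorithm cannot see. This suffices for Theorems~\ref{thm:others} and~\ref{thm:linear}, which are proved in Section~\ref{ssc:others}. Theorem~\ref{thm:demand} needs one more idea, and is proved in Section~\ref{ssc:exact}.

\begin{table}[ht]
\centering
\caption{Query complexity of zero-error algorithms, for $n\ge4$.}\label{tbl:summary}
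\medskip
\begin{tabular}{l|c|c|c}
\textbf{Problem}&\textbf{Classical Algorithm}&\textbf{Sufficient}&\textbf{Required}\\\hline
\GSD&$n(n+1)/2$&$\lfloor(n+2)^2/4\rfloor$&$\lfloor(n+2)^2/4\rfloor$\\
\GSD, linear queries&$n(n+1)/2$&$\lfloor(n+2)^2/4\rfloor$&$\lfloor n^2/4\rfloor$\\
\GSC&$k(n-k)+1$&$k(n-k)+1$&$k(n-k)+1$\\
\UD&$n(n+1)/2$&$n(n+1)/2$&$n(n+1)/2$
\end{tabular}
\end{table}

\subsection{Set Functions from Minors}\label{ssc:minors}

Given an $n\times n$ matrix $Y$ and a set $S\subseteq[n]$, let $Y_S$ be the determinant of the submatrix formed by the first $|S|$ rows and the columns of $S$. By convention, $Y_\varnothing=1$. These minors obey two classical identities, which we prove for completeness.

\begin{lemma}\label{lem:identities}
Let $S$ be a set, let $i,j\notin S$ be distinct, and let $Y'$ be obtained from $Y$ by swapping rows $|S|+1$ and $|S|+2$. Then, for suitable signs that do not depend on $Y$,
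\begin{equation}\label{eq:sylvester}
 Y_SY_{S+i+j}=\pm Y_{S+i}Y'_{S+j}\pm Y_{S+j}Y'_{S+i}.
\end{equation}
If $l\notin S+i+j$, then also
\begin{equation}\label{eq:plucker}
 Y_{S+i+j}Y_{S+l}=\pm Y_{S+i+l}Y_{S+j}\pm Y_{S+j+l}Y_{S+i}.
\end{equation}
\end{lemma}
\begin{proof}
Both are polynomial identities, so it suffices to prove them when $Y_S\ne0$. Subtract combinations of the first $|S|$ rows from the next two rows so that these two rows vanish on $S$, and call the resulting rows $a$ and $b$. This changes none of the minors involved. For all distinct $i,j\notin S$ we now have
\[
 Y_{S+i}=\pm Y_S\,a_i,\qquad Y'_{S+i}=\pm Y_S\,b_i,\qquad Y_{S+i+j}=\pm Y_S\,(a_ib_j-a_jb_i),
\]
where the signs depend only on the order of the columns. This gives~\eqref{eq:sylvester}. Equality~\eqref{eq:plucker} follows from
$(a_ib_j-a_jb_i)a_l=(a_ib_l-a_lb_i)a_j-(a_jb_l-a_lb_j)a_i$.
\end{proof}

Taking degrees in~\eqref{eq:plucker} gives the next corollary.

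\begin{corollary}\label{cor:triple}
If $Y$ is a matrix over a field with a degree function, then $S\mapsto\deg Y_S$ obeys the triple condition~\eqref{eq:triple}, with the value $-\infty$ allowed.
\end{corollary}

We apply this to a generic matrix. Let $X=(x_{ij})$ be an $n\times n$ matrix of indeterminates, and let $z_1,\dots,z_n$ be further indeterminates. Let $K$ be the field of rational functions over $\bQ$ in these $d=n^2+n$ indeterminates. Define
\[
 p_\varnothing=1,\qquad p_S=z_{|S|}X_S\quad\text{for }S\ne\varnothing.
\]
Each $p_S$ is a nonzero polynomial of total degree at most $n+1$. Therefore, for every degree function on $K$, the function $S\mapsto\deg p_S$ is finite on all sets. It differs from $S\mapsto\deg X_S$ by a function of $|S|$, so it is ultra by Corollary~\ref{cor:triple}.

We next show that many of the polynomials $p_S$ are algebraically independent. For $1\le k\le n-1$, let $\cT_k$ consist of the nonempty sets obtained from $[k]$ by removing at most one of its items and adding at most one item outside it. Exactly $k(n-k)+1$ of these sets have size $k$, and $|\cT_k|=(k+1)(n-k+1)$ when $k\ge2$. Additionally, let $\cU=\{[i-1]+j:1\le i\le j\le n\}$, which has $n(n+1)/2$ members.

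\begin{lemma}\label{lem:independent}
Each of the families $(p_T)_{T\in\cT_k}$ and $(p_T)_{T\in\cU}$ is algebraically independent over $\bQ$.
\end{lemma}
\begin{proof}
A polynomial that vanishes on all vectors of nonzero rationals is zero. Hence, it suffices to show that each family attains every such vector under some substitution for the indeterminates.

For $\cT_k$, let $R_1,\dots,R_k$ be the rows of a matrix $[\,I_k\mid M\,]$, where the columns of $M$ are indexed by $k+1,\dots,n$. Let row $i$ of $X$ be $R_i+\lambda_iR_k$ for $i<k$, let row $k$ be $R_k$, and let row $k+1$ be $(0,\dots,0,\rho_{k+1},\dots,\rho_n)$. Set $z_{k+1}=1$. For $i\le k<j$ we get
\[
 p_{[k]}=z_k,\qquad p_{[k]-i+j}=\pm z_kM_{ij},\qquad p_{[k]+j}=\rho_j.
\]
If $k\ge2$, then the first $k-1$ rows and $k$ columns of $X$ form the matrix $[\,I_{k-1}\mid\lambda\,]$, and so
\[
 p_{[k]-k}=z_{k-1},\qquad p_{[k]-i}=\pm z_{k-1}\lambda_i\quad\text{for }i<k.
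\]
By choosing $z_k$ and $z_{k-1}$ first, and then $M$, $\rho$ and $\lambda$, we can attain any nonzero values.

For $\cU$, let $X$ be upper triangular with ones on the diagonal. Then $p_{[i]}=z_i$, and $p_{[i-1]+j}=z_ix_{ij}$ for $j>i$. Again, any nonzero values can be attained.
\end{proof}

\subsection{Perturbations that Vanish on the Queries}\label{ssc:pole}

The following lemma is the source of all our lower bounds. Its second part controls the size of the numbers, using the standard counting argument for annihilating polynomials (a weak form of Perron's theorem). Let
\[
 L=\big((d+1)(n+1)\big)^d+1\qquad\text{and}\qquad G=L^2=2^{O(n^2\log n)}.
\]

\begin{lemma}\label{lem:pole}
Let $(p_T)_{T\in\cT}$ be algebraically independent over $\bQ$, and let $\cZ$ be a set of fewer than $|\cT|$ nonzero elements of $K$. Then $K$ has a degree function that vanishes on $\cZ$ and obeys $\deg p_T>0$ for some $T\in\cT$. If every element of $\cZ$ is one of the polynomials $p_S$, then we can also ensure that $|\deg p_S|\le G$ for all $S\subseteq[n]$.
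\end{lemma}
\begin{proof}
Let $\cZ'$ be a maximal algebraically independent subset of $\cZ$. Since $|\cZ'|<|\cT|$, some polynomial $t=p_T$ with $T\in\cT$ is transcendental over $\bQ(\cZ')$. Adding some of the indeterminates, extend $\cZ'\cup\{t\}$ to a transcendence basis $u_1,\dots,u_{d-1},t$ of $K$ over $\bQ$. Let $F=\bQ(u_1,\dots,u_{d-1})$. Then $K$ is a finite extension of $F(t)$, and Fact~\ref{fact:pole} gives a degree function that vanishes on $F\setminus\{0\}$ and obeys $1\le\deg t\le[K:F(t)]$.

Every $y\in\cZ$ is algebraic over $F$, so it satisfies a nontrivial relation $\sum_bc_by^b=0$ with $c_b\in F$. Two nonzero terms of this sum have the same degree. This means that $b\deg y=b'\deg y$ for some $b\ne b'$, and thus $\deg y=0$. This proves the first part.

For the second part, note that $u_1,\dots,u_{d-1},t$ are now polynomials of total degree at most $n+1$. Let $w$ be any polynomial of total degree at most $n+1$, and consider the $L^{d+1}$ products
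\[
 u_1^{a_1}\cdots u_{d-1}^{a_{d-1}}\,t^aw^b
\]
whose exponents lie in $\{0,\dots,L-1\}$. Each has total degree less than $(d+1)(n+1)L$. Hence, they all lie in a vector space over $\bQ$ of dimension at most
\[
 \big((d+1)(n+1)L\big)^d=(L-1)L^d<L^{d+1},
\]
so they are linearly dependent. Grouping the terms of a dependence yields
\begin{equation}\label{eq:relation}
 \sum_{0\le a,b<L}c_{ab}\,t^aw^b=0\qquad\text{with }c_{ab}\in F.
\end{equation}
The coefficients $c_{ab}$ are not all zero because $u_1,\dots,u_{d-1}$ are algebraically independent.

We use~\eqref{eq:relation} twice. First, since $t$ is transcendental over $F$, it shows that $w$ is a root of a nonzero polynomial over $F(t)$ whose exponents are all less than $L$. Choosing $w$ by Fact~\ref{fact:primitive} gives $[K:F(t)]<L$, and therefore $\deg t<L$. Second, take $w=p_S$. Two nonzero terms of~\eqref{eq:relation} have the same degree, so
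\[
 (a-a')\deg t=(b'-b)\deg p_S
\]
for two distinct pairs $(a,b)$ and $(a',b')$. As $\deg t\ne0$, we must have $b\ne b'$. Consequently, $|\deg p_S|\le L\deg t\le G$.
\end{proof}

Taking $\cZ=\{p_S:S\in\cQ\}$ and $g(S)=\deg p_S$ restates the lemma in terms of queries.

\begin{corollary}\label{cor:perturbation}
Let $\cT$ be a subfamily of $\cT_k$ or of $\cU$, and let $\cQ$ be a family of fewer than $|\cT|$ sets. There is a degree function on $K$ for which $g(S)=\deg p_S$ is an integer-valued ultra function such that $|g|\le G$, $g$ vanishes on $\cQ\cup\{\varnothing\}$, and $g(T)>0$ for some $T\in\cT$.
\end{corollary}

We also need to handle an algorithm that outputs a set it has not queried.

\begin{observation}\label{obs:lower}
For every set $A$, the function $g_A$ that equals $-1$ on $A$ and $0$ on all other sets is ultra.
\end{observation}
\begin{proof}
The six sets appearing in~\eqref{eq:triple} are distinct. Thus, one of the two sums on the right side is $0$, while the left side is at most $0$.
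\end{proof}

To turn these perturbations into gross substitutes functions, we add a concave function of the cardinality. For $h\colon\{0,\dots,n\}\to\bR$ and $1\le j\le n-1$, let $\kappa_h(j)=2h(j)-h(j-1)-h(j+1)$.

\begin{observation}\label{obs:concave}
Let $g$ be an ultra function with $|g|\le B$, and let $f(S)=h(|S|)+g(S)$. Then $f$ is ultra, and it obeys~\eqref{eq:sub} for every $S$ with $\kappa_h(|S|+1)\ge4B$. In particular, $f$ is gross substitutes if $\kappa_h\ge4B$ everywhere.
\end{observation}
\begin{proof}
Adding $h(|S|)$ preserves~\eqref{eq:triple}. In~\eqref{eq:sub}, the function $h$ contributes $\kappa_h(|S|+1)$ to the right side minus the left side, and $g$ contributes at least $-4B$.
\end{proof}

\subsection{Lower Bounds for {\GSC}, {\UD} and Linear Queries}\label{ssc:others}

Each of our proofs fixes a terminating run of the algorithm on a valuation $v_0$. It then finds a second valid valuation that gives the same answers to the queries of this run, but for which the output $A$ of the run is wrong. With the same coin tosses, the algorithm outputs $A$ also on the second valuation, which is a contradiction.

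\begin{proof}[Proof of Theorem~\ref{thm:others}]
For {\GSC}, let
\begin{equation}\label{eq:baseline}
 h(j)=-2G(j-k)^2,\qquad\pi=5Gn,\qquad v_0(S)=h(|S|)-h(0)+\pi|S|.
\end{equation}
Here $\kappa_h=4G$, and consecutive values of $h$ differ by at most $2G(2n-1)$. Thus, by Observation~\ref{obs:concave}, $v_0+g$ is a strictly increasing gross substitutes valuation for every ultra function $g$ with $|g|\le G$ and $g(\varnothing)=0$.

Consider a run on $v_0$ that queries a family $\cQ$ of at most $k(n-k)$ sets. Its output $A$ must have size $k$. If $A\notin\cQ$, then $v_0+g_A$ agrees with $v_0$ on $\cQ$, and every other set of size $k$ is better than $A$ for it. If $A\in\cQ$, apply Corollary~\ref{cor:perturbation} to the $k(n-k)+1$ members of $\cT_k$ of size $k$. The valuation $v_0+g$ agrees with $v_0$ on $\cQ$, and some set $T$ of size $k$ has $g(T)>0=g(A)$. In both cases $A$ is a wrong answer.

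For {\UD}, give every item the price $\pi=2G+1$, and let $v_0(S)=\pi|S|$. For every $g$ as above, $v_0+g$ is an ultra valuation whose utility function is $g$. Consider a run that queries a family $\cQ$ of fewer than $n(n+1)/2$ sets and outputs $A$. If $A\notin\cQ\cup\{\varnothing\}$, then $v_0+g_A$ agrees with the run, and the empty set is better than $A$ for it. Otherwise, Corollary~\ref{cor:perturbation} with $\cT=\cU$ gives a valuation $v_0+g$ that agrees with the run, and a set $T$ with $g(T)>0=g(A)$.

All the values and prices used are integers of size $O(Gn^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $k=\lfloor n/2\rfloor$, take $v_0$ from~\eqref{eq:baseline}, and give every item the price $\pi$. The optimal bundles are those of size $k$. Consider a run that makes fewer than $k(n-k)=\lfloor n^2/4\rfloor$ linear queries and outputs $A$. By scaling, we may assume that all coefficients are integers.

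Let $\cZ$ consist of $p_A$ and, for each query $(c_S)$, the element $\prod_Sp_S^{c_S}$ of $K$. Then $|\cZ|\le k(n-k)$. Apply the first part of Lemma~\ref{lem:pole} to the members of $\cT_k$ of size $k$, and let $g(S)=\deg p_S$. Every query of the run obeys
\[
 \sum_Sc_S\,g(S)=\deg\prod_Sp_S^{c_S}=0.
\]
Moreover, $g(T)>0=g(A)$ for some set $T$ of size $k$. Choose $\varepsilon>0$ so that $|\varepsilon g|\le G$. Then $v_0+\varepsilon g$ is a gross substitutes valuation that gives the same answers as $v_0$, and $A$ is not optimal for it.
\end{proof}

\subsection{The Exact Lower Bound for {\GSD}}\label{ssc:exact}

Throughout this section, $n\ge4$, $k=\lfloor n/2\rfloor$ and $D=|\cT_k|=\lfloor(n+2)^2/4\rfloor$. To reach the bound $D$, we have to use the sets of $\cT_k$ of sizes $k-1$ and $k+1$ as well. This creates a difficulty. For one of these sets to overtake the sets of size $k$, the perturbation must be comparable to the concavity of $h$ at $k$, and then Observation~\ref{obs:concave} no longer guarantees submodularity. We restore submodularity by raising some unqueried sets of size $k$, using Identity~\eqref{eq:sylvester}.

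Define
\[
 \alpha=2G^2(G+1),\qquad\beta=2G^2(G+2),\qquad C=4G(\beta+1),
\]
and
\[
 h(j)=\begin{cases}
 -\alpha(k-j)-C\binom{k-j}{2}&\text{if }j\le k,\\[1mm]
 -\beta(j-k)-C\binom{j-k}{2}&\text{if }j\ge k.
 \end{cases}
\]
The unique maximum of $h$ is $h(k)=0$, and its neighbors are $h(k-1)=-\alpha$ and $h(k+1)=-\beta$. Furthermore, $\kappa_h(k)=\alpha+\beta$, and $\kappa_h(j)=C$ for $j\ne k$. Both numbers are at least $4G$. Most of this section is spent on the following proposition.

\begin{proposition}\label{prop:fool}
For every family $\cQ$ of fewer than $D$ sets and every set $A$, there is an integer-valued function $\varphi$ such that
\begin{enumerate}
\item $\varphi$ vanishes on $\cQ\cup\{\varnothing\}$ and $|\varphi|\le C/4$;
\item $f(S)=h(|S|)+\varphi(S)$ is gross substitutes; and
\item $A$ does not maximize $f$.
\end{enumerate}
\end{proposition}

The next lemma explains the choice of $\alpha$ and $\beta$. As a perturbation is scaled up, the sizes $k-1$ and $k+1$ never overtake the size $k$ at the same moment.

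\begin{lemma}\label{lem:scale}
Let $a,b\in[-G,G]$ be integers with $\max\{a,b\}>0$. There is an integer $1\le s\le\beta+1$ such that
\[
 \max\{sa-\alpha,\ sb-\beta\}>0\qquad\text{and}\qquad(sa-\alpha)+(sb-\beta)\le0.
\]
\end{lemma}
\begin{proof}
We have $\alpha b-\beta a=2G^2\big((G+1)b-(G+2)a\big)$. If this were zero, then $G+1$ would divide $a$, which forces $a=b=0$. Hence, $|\alpha b-\beta a|\ge2G^2$.

Suppose that $\alpha b-\beta a\ge2G^2$. Then $b>0$, since otherwise $a>0$ and the left side would be negative. Let $s=\lfloor\beta/b\rfloor+1$, and write $s=\beta/b+\theta$ with $\theta\in(0,1]$. We get
\[
 0<sb-\beta=\theta b\le G
 \qquad\text{and}\qquad
 sa-\alpha=-\frac{\alpha b-\beta a}{b}+\theta a\le-2G+G=-G,
\]
as required. If $\beta a-\alpha b\ge2G^2$, then the same calculation applies with the pairs $(a,\alpha)$ and $(b,\beta)$ interchanged. In this case $s=\lfloor\alpha/a\rfloor+1\le\beta+1$.
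\end{proof}

We also need to normalize the matrix $X$, which is done by Gaussian elimination with pivoting.

\begin{lemma}\label{lem:normalize}
Fix a degree function on $K$. Let $g(S)=\deg p_S$ and $\mu_j=\max_{|S|=j}g(S)$. There is an $n\times n$ matrix $Y$ over $K$ whose entries all have degree at most $0$, and such that $\deg Y_S=g(S)-\mu_{|S|}$ for every set $S$.
\end{lemma}
\begin{proof}
Process the rows of $X$ in order. When row $j$ is reached, pivot columns $c_1,\dots,c_{j-1}$ have been chosen, and the earlier rows form a triangular matrix with unit diagonal on these columns. Subtract a combination of the earlier rows from row $j$ so that it vanishes on these columns. The resulting row is nonzero because $X$ is invertible. Let $c_j$ be a column in which it has an entry of maximum degree, and divide the row by this entry.

Let $Y$ be the final matrix. Its entries have degree at most $0$, and hence so do its minors. Moreover, $Y_{\{c_1,\dots,c_j\}}=\pm1$. Thus, $\max_{|S|=j}\deg Y_S=0$ for every $j$. On the other hand, $Y=\Lambda X$ for an invertible lower triangular matrix $\Lambda$, so $Y_S=X_S\prod_{i\le|S|}\Lambda_{ii}$. It follows that $g(S)-\deg Y_S$ depends only on $|S|$. Comparing the maxima over the sets of this size shows that the difference is $\mu_{|S|}$.
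\end{proof}

The following lemma is the correction step.

\begin{lemma}\label{lem:correct}
In the setting of Lemma~\ref{lem:normalize}, suppose that $|g|\le G$, $\mu_k=0$ and $\max\{\mu_{k-1},\mu_{k+1}\}>0$. Then there is an integer-valued function $\varphi$ with $|\varphi|\le C/4$ that vanishes wherever $g$ does, and such that $f(S)=h(|S|)+\varphi(S)$ is gross substitutes and has a positive maximum.
\end{lemma}
\begin{proof}
Let $s$ be given by Lemma~\ref{lem:scale} for $a=\mu_{k-1}$ and $b=\mu_{k+1}$, and let
\[
 \gamma=(s\mu_{k-1}-\alpha)+(s\mu_{k+1}-\beta)\le0.
\]
Let $Y$ be the matrix of Lemma~\ref{lem:normalize}, and obtain $Y'$ from it by swapping rows $k$ and $k+1$. Define
\[
 \psi(S)=\begin{cases}\gamma+s\deg Y'_S&\text{if }|S|=k,\\ s\,g(S)&\text{otherwise,}\end{cases}
 \qquad\text{and}\qquad
 \varphi(S)=\max\{s\,g(S),\psi(S)\}.
\]
The function $\psi$ may take the value $-\infty$, but $\varphi$ is integer-valued.

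If $|S|\ne k$, then $\varphi(S)=s\,g(S)$. If $|S|=k$, then $s\,g(S)\le\varphi(S)\le0$, because $\mu_k=0$, $\gamma\le0$ and $\deg Y'_S\le0$. Therefore, $\varphi$ vanishes wherever $g$ does, and $|\varphi|\le sG\le C/4$. The maximum of $f$ over the sets of sizes $k-1$ and $k+1$ is $\max\{s\mu_{k-1}-\alpha,\,s\mu_{k+1}-\beta\}$, which is positive by the choice of $s$.

We next verify the triple condition. For $|S|\ne k$ we have $Y'_S=\pm Y_S$, so $\psi(S)=s\deg Y'_S+s\mu_{|S|}$. Thus, on all sets, $\psi$ equals $s\deg Y'_S$ plus a function of $|S|$. By Corollary~\ref{cor:triple}, it obeys~\eqref{eq:triple}, and so does $s\,g$. Now consider an instance of~\eqref{eq:triple} for $\varphi$. The two sets on its left side have different sizes, so at most one of them has size $k$. Hence, the left side for $\varphi$ equals the left side for one of the functions $s\,g$ and $\psi$. The right side for $\varphi$ is at least the right side for that function. This proves that $\varphi$ is ultra.

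By Observation~\ref{obs:concave}, $f$ is ultra and obeys~\eqref{eq:sub} whenever $|S|\ne k-1$. It remains to consider a set $S$ of size $k-1$ and distinct items $i,j\notin S$. By~\eqref{eq:sylvester}, after interchanging $i$ and $j$ if necessary,
\[
 \deg Y_S+\deg Y_{S+i+j}\le\deg Y_{S+i}+\deg Y'_{S+j}.
\]
Therefore,
\begin{align*}
 f(S)+f(S+i+j)
 &=-\alpha+s(\deg Y_S+\mu_{k-1})-\beta+s(\deg Y_{S+i+j}+\mu_{k+1})\\
 &\le s\deg Y_{S+i}+\big(\gamma+s\deg Y'_{S+j}\big)\\
 &=s\,g(S+i)+\psi(S+j)\\
 &\le f(S+i)+f(S+j),
\end{align*}
where the second equality uses $\mu_k=0$, and the last inequality uses $h(k)=0$. Thus, $f$ is submodular, and it is gross substitutes by Fact~\ref{fact:gs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fool}]
If $|A|\ne k$, take $\varphi=0$. If $|A|=k$ and $A\notin\cQ$, take $\varphi=g_A$, which works by Observations~\ref{obs:lower} and~\ref{obs:concave}.

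Suppose now that $|A|=k$ and $A\in\cQ$. Let $g$ be given by Corollary~\ref{cor:perturbation} for $\cT=\cT_k$, and let $\mu_j=\max_{|S|=j}g(S)$. Then $\mu_k\ge g(A)=0$, and at least one of $\mu_{k-1}$, $\mu_k$ and $\mu_{k+1}$ is positive. If $\mu_k>0$, take $\varphi=g$. The resulting function $f$ is gross substitutes by Observation~\ref{obs:concave}, and its maximum is at least $\mu_k$. If $\mu_k=0$, take $\varphi$ from Lemma~\ref{lem:correct}. In both cases $\varphi$ vanishes on $\cQ\cup\{\varnothing\}$, so $f(A)=0$, while the maximum of $f$ is positive.
\end{proof}

Finally, we convert these utility functions into valuations and prices.

\begin{proof}[Proof of Theorem~\ref{thm:demand}]
Give every item the price $\pi=\beta+nC$, and let
\begin{equation}\label{eq:hard}
 v_0(S)=h(|S|)-h(0)+\pi|S|.
\end{equation}
Consecutive values of $h$ differ by at most $\beta+(n-1)C$, so adding an item increases $v_0$ by at least $C$. Hence, $v_0$ is a gross substitutes valuation, and so is $v_0+\varphi$ for every $\varphi$ given by Proposition~\ref{prop:fool}. All values and prices are integers of size $O(n^2G^4)=2^{O(n^2\log n)}$.

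Suppose that a run on $v_0$ queries a family $\cQ$ of fewer than $D$ sets and outputs $A$. Let $\varphi$ and $f$ be given by Proposition~\ref{prop:fool}. The valuation $v_0+\varphi$ agrees with $v_0$ on $\cQ$, so the same run occurs on it. However, its utility function is $f-h(0)$, which $A$ does not maximize.
\end{proof}

\section{Welfare Maximization}\label{sec:welfare}

In this section we consider a market with $m$ bidders, whose gross substitutes valuations $v_1,\dots,v_m$ are given by value oracles. The goal is to find disjoint bundles $S_1,\dots,S_m$ maximizing $\sum_iv_i(S_i)$. The allocation of a Walrasian equilibrium solves this problem, so the following bound also applies to computing such an allocation.

\begin{theorem}\label{thm:welfare}
For $n\ge4$ and $m\ge2$, every zero-error algorithm for welfare maximization with gross substitutes bidders must make at least $\lfloor(n+2)^2/4\rfloor+(m-2)n$ value queries.
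\end{theorem}
\begin{proof}
Let $v_1$ be the valuation~\eqref{eq:hard}, let $v_2(S)=\pi|S|$, and let $v_i(S)=(\pi-\frac12)|S|$ for $i\ge3$. Moving an item to bidder $2$ increases the welfare if the item is unallocated or held by a bidder $i\ge3$. Moreover, giving $S$ to bidder $1$ and the other items to bidder $2$ yields welfare $h(|S|)-h(0)+\pi n$. Thus, the optimal allocations are exactly those that give $\lfloor n/2\rfloor$ items to bidder $1$ and the rest to bidder $2$.

Fix a terminating run on this instance, and let $A$ be the bundle it gives to bidder $1$. Suppose that the run makes fewer than $\lfloor(n+2)^2/4\rfloor$ queries to $v_1$. Replacing $v_1$ by $v_1+\varphi$, with $\varphi$ from Proposition~\ref{prop:fool}, changes no answer and makes the output suboptimal.

Suppose next that the run makes fewer than $n$ queries to some $v_i$ with $i\ge3$. Then a nonzero vector $w\in\bR^n$ sums to zero on each of the sets queried from $v_i$. By scaling, possibly by a negative number, we may assume that $w_j=\|w\|_\infty=1$ for some item $j$. Adding $\sum_{e\in S}w_e$ to $v_i(S)$ changes no answer, and gives an additive valuation because $\pi\ge2$. The welfare of the output does not change, as bidder $i$ receives nothing. However, some optimal allocation of the original instance gives $j$ to bidder $2$, and moving $j$ from there to bidder $i$ now gains $\frac12$. Again, the output is suboptimal.

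Adding the bounds for bidder $1$ and for bidders $3,\dots,m$ proves the theorem.
\end{proof}

\section{Conclusion}

We have shown that a zero-error algorithm needs exactly $\lfloor(n+2)^2/4\rfloor$ value queries to compute the demand of a gross substitutes buyer with $n\ge4$ items. We also obtained exact bounds for a cardinality constraint and for ultra valuations. In each case the answer is the number of algebraically independent minors in a suitable family.

Three questions remain. First, our perturbation depends on the whole set of queries, so the proof does not rule out a subquadratic algorithm that errs with constant probability. Second, our valuations use $O(n^2\log n)$ bits per value, and we do not know whether a quadratic bound holds for polynomially bounded integer values. Third, the complexity of welfare maximization lies between $\Omega(mn+n^2)$ and $mn+\tilde O(n^3)$.

\end{document}
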